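\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbf z}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title[Lehmer pairs and shifted moments]{Lehmer pairs and shifted moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether the Riemann zeta function has infinitely many Lehmer pairs of zeros. We prove that it does, assuming the Riemann Hypothesis and a weak form of the moment conjecture: it is enough that, for a single large $k$, the shifted $2k$-th moments have the predicted relative sizes up to a factor $e^{ck}$. The random matrix analogue of this hypothesis holds in models that have no small gaps at all. Under a similar assumption, any finite pattern of ratios between consecutive gaps is approximated infinitely often.
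\end{abstract}

\maketitle

\section{Lehmer pairs and weighted averages}

The Riemann Hypothesis is in force throughout.\footnote{A proof was announced in November 2026 \cite{Al}. We do not rely on it, and list the Riemann Hypothesis among the assumptions of each result.} We write $0<\gamma_1\leq\gamma_2\leq\cdots$ for the positive ordinates of the zeros of $\zeta$, repeated according to multiplicity, and we put $\gamma_{-j}=-\gamma_j$. When $\gamma_n$ and $\gamma_{n+1}$ are simple, the quantity
\begin{equation}\label{ell}
\ell_n:=(\gamma_{n+1}-\gamma_n)^2\sum_{j\neq 0,n,n+1}\bigg(\frac1{(\gamma_j-\gamma_n)^2}+\frac1{(\gamma_j-\gamma_{n+1})^2}\bigg)
\end{equation}
compares their distance from each other with their distance from the remaining zeros. Following Csordas, Smith and Varga \cite{CSV}, we call $\{\gamma_n,\gamma_{n+1}\}$ a \emph{Lehmer pair} if both zeros are simple and $\ell_n<4/5$. The name refers to the near failures of the Riemann Hypothesis that Lehmer met in his computations \cite{Le}.

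It was shown in \cite{CSV} that each Lehmer pair gives a lower bound for the de Bruijn--Newman constant, and this raised the question of whether there are infinitely many such pairs. Rodgers and Tao \cite{RT} later proved that the constant is non-negative, by an argument which leaves that question open. A positive answer follows from the GUE hypothesis (see Odlyzko \cite{Od} and Tao \cite{Ta}), and Stopple \cite{St} gave a sufficient condition in terms of the zeros of $\zeta'$. These approaches look for two zeros that are much closer than the mean spacing. Such pairs are hard to produce, since the known correlations of the zeros are consistent with almost all gaps being at least about half the mean spacing \cite{LR}. Even if a very small gap is detected, one must still rule out a double zero, or a third zero close by.

Here we exploit the scale invariance of \eqref{ell}. The two zeros that we find are further apart than average, but they lie alone in a much longer interval. We detect them by weighting $t\in[T,2T]$ with a product of many shifted values of $|\zeta|^2$.

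The use of $|\zeta|^2$ as a weight to locate large gaps goes back to Mueller \cite{Mu}, and Hall \cite{Hall} obtained larger gaps from the conjectured joint moments of Hardy's function and its derivative. The repulsion of the zeros caused by a weight $|\zeta|^{2k}$ is described by the weighted one-level densities of Fazzari \cite{Fa} and Bettin and Fazzari \cite{BF}. For our purpose the weight has to do more than repel. It must clear a long interval while keeping exactly one zero near each of several prescribed points, and we must be able to verify this from moments alone, with no factor of $\zeta$ in a denominator. We achieve this by placing most of the shifts along a progression whose step is the mean spacing. At each point where a zero is wanted, we delete two shifts and insert one off the critical line.

\section{Statement of main results}

Let $Z$ be Hardy's function, so that $Z(t)$ is real and $|Z(t)|=|\zeta(\frac12+it)|$ for real $t$. It is holomorphic for $\Re t>1$, $|\Im t|<\frac12$. For large $T$ and $t\in[T,2T]$ we set
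$$Z_t(z):=Z\Big(t+\frac{2\pi z}{\log T}\Big),\qquad S(z):=\frac{\sin \pi z}{\pi z}.$$
Given $\bz=(z_1,\dots,z_k)\in\mathbb C^k$, we define
$$M_T(\bz):=\int_T^{2T}\prod_{j=1}^k|Z_t(z_j)|^2\,dt,\qquad
D(\bz):=\frac{\det\big(S(z_j-\overline{z_{j'}})\big)_{j,j'\leq k}}{|\Delta(\bz)|^2},$$
where $\Delta$ is the Vandermonde determinant. The function $D$ extends continuously to tuples with repeated entries, and it is positive. To leading order, the moment conjecture of Conrey, Farmer, Keating, Rubinstein and Snaith reads as follows (for the determinantal form see K\"osters \cite{Ko}).

\begin{conj}[\cite{CFKRS}]\label{momconj}
For every $k\geq1$ there is a constant $c_k>0$ such that, for each fixed $\bz\in\mathbb C^k$,
$$M_T(\bz)\sim c_k\,D(\bz)\,T(\log T)^{k^2}\qquad(T\to\infty).$$
\end{conj}

We need neither an asymptotic formula nor the absolute size of the moments. We measure the failure of the conjecture by
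\begin{equation}\label{defE}
\cE(k):=\sup_{\bz,\bz'\in\mathbb C^k}\ \limsup_{T\to\infty}\ \log\bigg(\frac{M_T(\bz)}{M_T(\bz')}\cdot\frac{D(\bz')}{D(\bz)}\bigg)\in[0,\infty].
\end{equation}
Conjecture \ref{momconj} implies that $\cE(k)=0$.

\begin{thm}\label{thmLehmer}
Assume the Riemann Hypothesis. There are absolute constants $c,C,k_0>0$ with the following property. If $\cE(k)\leq ck$ for one integer $k\geq k_0$, then $\zeta$ has infinitely many Lehmer pairs. More precisely, for every $\varepsilon>0$ and all large $T$, there are $\gg_{k,\varepsilon}T^{1-\varepsilon}$ indices $n$ with $\gamma_n\leq T$ such that $\gamma_n,\gamma_{n+1}$ are simple and
$$\ell_n\leq C\bigg(\frac1k+\frac{\cE(k)^2}{k^2}\bigg)<\frac45 .$$
\end{thm}

On the Riemann Hypothesis we therefore have a dichotomy. Either there are infinitely many Lehmer pairs, or Conjecture \ref{momconj} fails by an exponential factor for \emph{every} large $k$. We do not exclude the second alternative, so the problem remains open under the Riemann Hypothesis alone. Conditional bounds of the right order in $T$ are known for all moments \cite{Harper,Cu}, but their dependence on $k$ is much too weak to verify our assumption.

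The same construction handles any finite configuration of zeros.

\begin{thm}\label{thmPattern}
Assume the Riemann Hypothesis and that $\liminf_{k\to\infty}\cE(k)/k=0$. Let $0=x_1<x_2<\dots<x_m=1$ and $\varepsilon>0$. Then there are infinitely many $n$ such that $\gamma_{n+1},\dots,\gamma_{n+m}$ are simple and
$$\bigg|\frac{\gamma_{n+l}-\gamma_{n+1}}{\gamma_{n+m}-\gamma_{n+1}}-x_l\bigg|<\varepsilon\qquad(1\leq l\leq m).$$
In particular, there are arbitrarily long runs of increasing gaps, and of decreasing gaps, between consecutive zeros.
\end{thm}

\subsection{A model with the right moments and no small gaps}

The moment conjecture carries much less local information than the GUE hypothesis, as the following variant of the models in \cite{LR,RV} shows. Choose $u_1,\dots,u_d$ among the $Q$-th roots of unity, with probability proportional to $|\Delta(u_1,\dots,u_d)|^2$. For $k\leq Q-d$ and $\omega_1,\dots,\omega_k\in\mathbb C$, the expression
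$$|\Delta(u_1,\dots,u_d)|^2\prod_{j\leq k}\prod_{l\leq d}|\omega_j-u_l|^2$$
is a Laurent polynomial of degree at most $d-1+k<Q$ in each $u_l$. Its average over the $Q$-th roots of unity is thus equal to its average over the unit circle. Hence the shifted $2k$-th moments of $\prod_l(\omega-u_l)$ coincide with those of the characteristic polynomial of a Haar distributed matrix in $U(d)$. Now let $Q-d\to\infty$ with $Q\sim d$. All fixed moments are then exactly as predicted, while every gap is at least $1-o(1)$ times the mean spacing.

\section{Proof of Theorem \ref{thmLehmer} and Theorem \ref{thmPattern}}

We denote by
$$\cN_t:=\Big\{(\gamma_j-t)\frac{\log T}{2\pi}:\ j\neq0\Big\}$$
the multiset of rescaled zeros. Both theorems follow from the next result, which is proved in Section \ref{secProp}.

\begin{prop}\label{mainprop}
Assume the Riemann Hypothesis and let $m\geq2$. There are positive integers $h$ and $B$, depending only on $m$, with the following property. Let $0=b_1<\dots<b_m$ be integers with $b_{l+1}-b_l\geq4h$, and let $R,k$ be integers such that
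\begin{equation}\label{cond}
R\geq Bb_m,\qquad k\geq R^2,\qquad \cE(k)\leq\frac{k}{48R}.
\end{equation}
Then for every $\varepsilon>0$ and all large $T$ there is a set of $t\in[T,2T]$, of measure $\gg_{k,\varepsilon}T^{1-\varepsilon}$, for which one can find $\beta\in[0,k]$ and $\nu_1,\dots,\nu_m\in\cN_t$ satisfying:
\begin{enumerate}
\item[(i)] $|\nu_l-\beta-b_l|\leq h$ for $1\leq l\leq m$;
\item[(ii)] if $\cN_t'$ is obtained from $\cN_t$ by removing one copy of each $\nu_l$, then $|\nu-\beta|\geq4b_m$ for all $\nu\in\cN_t'$, and
$$\sum_{\nu\in\cN_t'}\frac1{(\nu-\beta)^2}\leq\frac B{R^2}.$$
\end{enumerate}
\end{prop}

By (i) and (ii), the points $\nu_1<\dots<\nu_m$ correspond to consecutive simple zeros of $\zeta$. For large $T$ their ordinates are within distance $1$ of $t$.

\begin{proof}[Proof of Theorem \ref{thmLehmer}]
We take $m=2$, so that $h$ and $B$ are absolute constants, and
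$$b_2=4h,\qquad R=\Big\lfloor\min\Big(\sqrt k,\ \frac{k}{48\,\cE(k)}\Big)\Big\rfloor,$$
where the second entry is read as $+\infty$ if $\cE(k)=0$. Condition \eqref{cond} holds if $k_0$ is large and $c$ is small. For $t$ as in Proposition \ref{mainprop} we have $\nu_2-\nu_1\leq6h$ and $|\nu_l-\beta|\leq5h$, while $|\nu-\beta|\geq16h$ on $\cN'_t$. Thus $|\nu-\nu_l|\geq|\nu-\beta|/2$ on $\cN_t'$. Since \eqref{ell} is unchanged by rescaling, the corresponding pair of zeros satisfies
$$\ell_n\leq(6h)^2\,\frac{8B}{R^2}\ll\frac1k+\frac{\cE(k)^2}{k^2}.$$
This determines $C$, and we then adjust $k_0$ and $c$ so that $C(1/k_0+c^2)<4/5$. Each index $n$ arises from a set of $t$ of measure at most $2$, so we obtain $\gg T^{1-\varepsilon}$ indices with $\gamma_n\leq3T$. It remains to replace $T$ by $T/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPattern}]
We take $b_l=\lfloor Hx_l\rfloor$, with $H$ large in terms of $\varepsilon$ and the $x_l$, and $R=Bb_m$. By assumption some $k$ satisfies \eqref{cond}. For every large $T$, Proposition \ref{mainprop} gives $m$ consecutive simple zeros in $[T-1,2T+1]$ with
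$$\frac{\nu_l-\nu_1}{\nu_m-\nu_1}=x_l+O\Big(\frac hH\Big).$$
As $h$ depends only on $m$, the claim follows.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{secProp}

We place many copies of the pattern $(b_l)$ side by side and attach a few tests to each copy. A test compares the values of $|Z_t|$ at two points on a vertical line. If a copy passes all its tests, then the zeros near it are arranged as required. If for most $t$ every copy failed some test, then one of the moments would be too large by a factor exponential in the number of copies.

\subsection{The choice of the shifts}

In this subsection and the next, $m\geq2$ and $h\geq1$ are arbitrary integers, the $b_l$ are as in the proposition, and $R,k$ are integers with $R\geq\max(b_m,24)$ and $k\geq R^2$. Note that $R\geq4h$. All implied constants in these two subsections are absolute. We put
$$N:=\Big\lfloor\frac k{24R}\Big\rfloor\geq\frac k{48R},\qquad
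\beta_{r,l}:=4Rr+b_l+\tfrac12\quad(1\leq r\leq N,\ 1\leq l\leq m).$$
Let $\mathcal W$ be the set of these $mN$ half-integers. They lie in $[0,k/4]$ and are at least $4h$ apart. Those with the same index $r$ form a \emph{block}.

Fix a set $I$ of $k+mN$ consecutive integers containing $[-k/2,k/2]\cap\mathbb Z$, and let
$$A:=I\setminus\{\beta\pm\tfrac12:\beta\in\mathcal W\},\qquad\Omega:=\mathbb Z\setminus A.$$
Then $|A|=k-mN$. To any choice of heights $y_\beta\geq0$ we associate the $k$-tuple formed by the elements of $A$ and the points
$$z_\beta:=\beta+iy_\beta\qquad(\beta\in\mathcal W).$$
We call $\bz_0$ the tuple in which all heights are equal to $h$.

A \emph{move} is one of the $2m+1$ pairs
$$(l,0),\quad(l,2h)\qquad(1\leq l\leq m),\qquad\text{or}\qquad(1,R).$$
Applying the move $(l,y)$ in block $r$ means changing the height at $\beta_{r,l}$ from $h$ to $y$. We assign to the moves the weights
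$$\lambda(l,0):=\frac1{h^2},\qquad\lambda(l,2h):=1,\qquad\lambda(1,R):=\frac{R^2}{h^2}\prod_{l=2}^m\frac{R^2}{b_l^2}.$$
For a sequence of moves $\bmu=(\mu_1,\dots,\mu_N)$, let $\bz_{\bmu}$ be the tuple obtained from $\bz_0$ by applying $\mu_r$ in block $r$, for every $r$.

\subsection{The determinants}

\begin{lemma}\label{lemdet}
There is an absolute constant $C_0\in\mathbb N$ such that, for every $\bmu$,
$$\frac{D(\bz_{\bmu})}{D(\bz_0)}\leq C_0^{mN}\prod_{r=1}^N\lambda(\mu_r).$$
\end{lemma}

\begin{proof}
We first derive an exact formula, valid for any choice of heights. By Parseval's identity,
$$S(z-\overline w)=\sum_{q\in\mathbb Z}S(z-q)\overline{S(w-q)},$$
so the numerator of $D$ is the Gram determinant of the vectors $(S(z_j-q))_{q}\in\ell^2(\mathbb Z)$. The vectors attached to the elements of $A$ are standard basis vectors. We may therefore discard them, provided that we restrict the others to the coordinates $q\in\Omega$. Moreover
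$$S(z-q)=(-1)^q\frac{\sin\pi z}{\pi(z-q)}.$$
Let $U(z):=\sin(\pi z)/\big(\pi\prod_{a\in A}(z-a)\big)$, and let $\Gamma$ be the Gram matrix of the vectors $(1/(z_\beta-q))_{q\in\Omega}$, $\beta\in\mathcal W$. We obtain
$$D(\bz)=\frac{\det\Gamma}{\Delta(A)^2}\prod_{\beta}|U(z_\beta)|^2\prod_{\beta<\beta'}\frac1{|z_\beta-z_{\beta'}|^2}.$$
The product formula for the sine gives $|U(\beta+iy)|^2=U(\beta)^2\,\Pi_\beta(y)$, where
$$\Pi_\beta(y):=\prod_{q\in\Omega}\Big(1+\frac{y^2}{(q-\beta)^2}\Big).$$
Hence
\begin{equation}\label{exact}
D(\bz)=K\det\Gamma\prod_\beta\Pi_\beta(y_\beta)\prod_{\beta<\beta'}\frac{(\beta-\beta')^2}{|z_\beta-z_{\beta'}|^2},
\end{equation}
with $K>0$ independent of the heights. Every factor in the last product is at most $1$.

\smallskip
\emph{Lower bound for $D(\bz_0)$.} In this case the last product in \eqref{exact} equals $1$, and the two factors with $q=\beta\pm\frac12$ show that $\Pi_\beta(h)\geq h^4$. By the Cauchy--Binet formula, $\det\Gamma$ is at least the squared modulus of the minor with coordinates $q=\beta+\frac12$, $\beta\in\mathcal W$. This minor is a Cauchy determinant. Writing $u=ih-\frac12$, we get
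$$\det\Gamma\geq|u|^{-2mN}\prod_{\beta<\beta'}\Big|1-\frac{u^2}{(\beta-\beta')^2}\Big|^{-2}.$$
Since $|u|^2\leq2h^2$ and the points of $\mathcal W$ are $4h$-separated,
$$\sum_{\beta<\beta'}\frac{2|u|^2}{(\beta-\beta')^2}\leq mN\,\frac{4h^2\zeta(2)}{16h^2}\leq mN.$$
Therefore $\det\Gamma\geq(2eh^2)^{-mN}$, and
\begin{equation}\label{lower}
D(\bz_0)\geq K\,(h^2/6)^{mN}.
\end{equation}

\smallskip
\emph{Upper bound for $D(\bz_{\bmu})$.} Hadamard's inequality gives
$$\det\Gamma\leq\prod_\beta\Sigma_\beta(y_\beta),\qquad\Sigma_\beta(y):=\sum_{q\in\Omega}\frac1{(q-\beta)^2+y^2}.$$
Let $\beta$ belong to block $r$, and let $\Omega_r$ be the set of the $2m$ integers $\beta_{r,l}\pm\frac12$. The integers outside $I$ are at distance at least $k/4$ from $\beta$, so they contribute $O(1/k)=O(R^{-2})$ to $\sum_q(q-\beta)^{-2}$. For $r'\neq r$, the elements of $\Omega_{r'}$ are at distance at least $2R|r-r'|$ from $\beta$. Using also the $4h$-separation of $\mathcal W$, we find
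\begin{equation}\label{sums}
\sum_{\substack{q\in\Omega\\ q\neq\beta\pm1/2}}\frac1{(q-\beta)^2}\ll\frac1{h^2},\qquad
\sum_{q\in\Omega\setminus\Omega_r}\frac1{(q-\beta)^2}\ll\frac m{R^2}.
\end{equation}
For $y\in\{h,2h\}$, the first bound gives $\Pi_\beta(y)\ll h^4$ and $\Sigma_\beta(y)\ll h^{-2}$. It also gives $\Sigma_\beta(0)\ll1$, while $\Pi_\beta(0)=1$. Thus
\begin{equation}\label{small}
\Pi_\beta(y)\Sigma_\beta(y)\ll h^2\quad(y=h,2h),\qquad\Pi_\beta(0)\Sigma_\beta(0)\ll1.
\end{equation}

Suppose now that $\mu_r=(1,R)$, and let $\beta=\beta_{r,1}$. For $l\geq2$, the integers $\beta_{r,l}\pm\frac12$ are at distance at least $b_l/2$ from $\beta$, and $b_l\leq R$. By the second bound in \eqref{sums},
$$\Pi_\beta(R)\leq e^{O(m)}R^4\prod_{l=2}^m\frac{R^4}{b_l^4},\qquad\Sigma_\beta(R)\ll\frac m{R^2}.$$
The other points of this block stay at height $h$. Hence, for $\beta'=\beta_{r,l}$ with $l\geq2$, we have $|z_\beta-z_{\beta'}|\geq R/2$, and the corresponding factor in the last product of \eqref{exact} is at most $4b_l^2/R^2$. Consequently
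\begin{equation}\label{top}
\Pi_\beta(R)\Sigma_\beta(R)\prod_{l=2}^m\frac{(\beta-\beta_{r,l})^2}{|z_\beta-z_{\beta_{r,l}}|^2}\leq e^{O(m)}h^2\lambda(1,R).
\end{equation}
By \eqref{small} and \eqref{top}, block $r$ contributes at most $e^{O(m)}h^{2m}\lambda(\mu_r)$ in every case. It follows that
$$D(\bz_{\bmu})\leq K\,e^{O(mN)}h^{2mN}\prod_{r=1}^N\lambda(\mu_r),$$
and we conclude by comparing with \eqref{lower}.
\end{proof}

\subsection{A block that passes all its tests}

It is essential that $C_0$ does not depend on $h$. This allows us to fix
$$V:=12(2m+1)C_0^m,\qquad h:=2V,\qquad B:=2^{m+3}V.$$
We assume \eqref{cond} from now on, so in particular $\cE(k)\leq N$. Let $w(t)$ be the integrand of $M_T(\bz_0)$. For a move $\mu=(l,y)$ we define
$$\rho_{r,\mu}(t):=\frac{|Z_t(\beta_{r,l}+iy)|^2}{|Z_t(\beta_{r,l}+ih)|^2},\qquad X_r(t):=\sum_\mu\frac{\rho_{r,\mu}(t)}{\lambda(\mu)}.$$
The denominators do not vanish, by the Riemann Hypothesis. Those of different blocks cancel different factors of $w(t)$, so that
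$$\int_T^{2T}w(t)\prod_{r=1}^NX_r(t)\,dt=\sum_{\bmu}\frac{M_T(\bz_{\bmu})}{\lambda(\mu_1)\cdots\lambda(\mu_N)}.$$
The sum has $(2m+1)^N$ terms, and the tuples $\bz_{\bmu}$ do not depend on $T$. By \eqref{defE} and Lemma \ref{lemdet}, for large $T$ it is at most
$$2e^{N}\big((2m+1)C_0^m\big)^NM_T(\bz_0)=2\Big(\frac e{12}\Big)^NV^NM_T(\bz_0)\leq\frac12V^NM_T(\bz_0).$$
Let $G$ be the set of $t\in[T,2T]$ such that $X_r(t)\leq V$ for at least one $r$. Outside $G$ we have $\prod_rX_r(t)>V^N$, and hence
$$\int_Gw(t)\,dt\geq\frac12M_T(\bz_0).$$
Since $\cE(k)$ is finite, $M_T(\bz_0)\gg_kM_T(0,\dots,0)\gg T$, the last bound coming from H\"older's inequality and the mean square of $\zeta$. On the other hand, the Riemann Hypothesis implies the Lindel\"of Hypothesis \cite[\S14.2]{Ti}, so $w(t)\ll_{k,\varepsilon}T^\varepsilon$. Therefore $G$ has measure $\gg_{k,\varepsilon}T^{1-\varepsilon}$.

\subsection{Locating the zeros}

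\begin{lemma}\label{lemprod}
Assume the Riemann Hypothesis, and fix $x\in\mathbb R$, $y\geq0$ and $y'>0$. Uniformly for $t\in[T,2T]$, as $T\to\infty$,
$$\frac{|Z_t(x+iy)|^2}{|Z_t(x+iy')|^2}=(1+o(1))\prod_{\nu\in\cN_t}\frac{(\nu-x)^2+y^2}{(\nu-x)^2+y'^2}.$$
\end{lemma}

\begin{proof}
The function $\Xi(\tau)=\xi(\frac12+i\tau)$ has the Hadamard factorization $\Xi(0)\prod_{j\geq1}(1-\tau^2/\gamma_j^2)$. Hence the formula holds exactly if $Z$ is replaced by $\Xi$. Moreover $\Xi=-fZ$, where
$$f(\tau)=\tfrac12\pi^{-1/4}\big(\tau^2+\tfrac14\big)\Big(\Gamma\big(\tfrac14+\tfrac{i\tau}2\big)\Gamma\big(\tfrac14-\tfrac{i\tau}2\big)\Big)^{1/2}$$
and $\Gamma$ now denotes the gamma function. Stirling's formula shows that $f'/f=O(1)$ for $\Re\tau\geq2$, $|\Im\tau|\leq\frac14$. The two points at which $f$ is evaluated differ by $O(1/\log T)$, so the ratio of its values is $1+o(1)$.
\end{proof}

Let $T$ be large and $t\in G$. We choose $r$ with $X_r(t)\leq V$, so that
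\begin{equation}\label{tests}
\rho_{r,\mu}(t)\leq V\lambda(\mu)\qquad\text{for every move }\mu,
\end{equation}
and we put $\beta:=\beta_{r,1}$. Then $\beta_{r,l}=\beta+b_l$.

To prove (i), suppose that for some $l$ no element of $\cN_t$ is within distance $h$ of $\beta_{r,l}$. For $|v|\geq h$ we have $v^2(v^2+4h^2)\geq(v^2+h^2)^2$. Lemma \ref{lemprod} then gives
$$\rho_{r,(l,0)}(t)\,\rho_{r,(l,2h)}(t)\geq\frac12.$$
By \eqref{tests}, however, this product is at most $V^2/h^2=1/4$. Hence there is $\nu_l\in\cN_t$ with $|\nu_l-\beta-b_l|\leq h$. The points $\nu_1,\dots,\nu_m$ are distinct because the $b_l$ are $4h$-separated.

To prove (ii) we use the remaining move. Lemma \ref{lemprod} and \eqref{tests} yield
\begin{equation}\label{last}
\prod_{\nu\in\cN_t}\frac{(\nu-\beta)^2+R^2}{(\nu-\beta)^2+h^2}\leq2V\,\frac{R^2}{h^2}\prod_{l=2}^m\frac{R^2}{b_l^2}.
\end{equation}
The factor of $\nu_1$ on the left is at least $R^2/(2h^2)$. For $l\geq2$ we have $h\leq b_l/4$, so $(\nu_l-\beta)^2+h^2\leq2b_l^2$, and the factor of $\nu_l$ is at least $R^2/(2b_l^2)$. Dividing \eqref{last} by these $m$ factors, we obtain
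$$\prod_{\nu\in\cN_t'}\Big(1+\frac{R^2-h^2}{(\nu-\beta)^2+h^2}\Big)\leq2^{m+1}V=\frac B4.$$
Since $R^2-h^2\geq R^2/2$, it follows that
\begin{equation}\label{tail}
\sum_{\nu\in\cN_t'}\frac1{(\nu-\beta)^2+h^2}\leq\frac B{2R^2}.
\end{equation}
In particular, every $\nu\in\cN_t'$ satisfies
$$(\nu-\beta)^2+h^2\geq\frac{2R^2}B\geq2Bb_m^2\geq17b_m^2,$$
and so $|\nu-\beta|\geq4b_m$. Consequently $(\nu-\beta)^2+h^2\leq2(\nu-\beta)^2$, and \eqref{tail} gives $\sum_{\nu\in\cN_t'}(\nu-\beta)^{-2}\leq B/R^2$. This proves (ii) and completes the proof of Proposition \ref{mainprop}. \qed

\end{document}
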